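\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\kod}{\operatorname{Kod}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\qed}{\hfill\rule{.5em}{1em}\medskip}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\qed}

\begin{document}
\title{Kodaira Dimension and the Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yamabe invariant of a complex algebraic surface recognizes Kodaira dimensions $-\infty$ and $2$, but vanishes in both Kodaira dimensions $0$ and $1$. LeBrun conjectured that these two cases can be separated by the diameters of metrics which approach the invariant. We show that this fails for every surface of Kodaira dimension $1$, and that it becomes true when the diameter is replaced by the spectral gap of the Hodge Laplacian on finite covers. The main step is a universal upper bound for the first eigenvalue, valid for all Riemannian metrics with scalar curvature $\geq -1$ on a large class of symplectic $4$-manifolds.
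\end{abstract}

\section{Introduction}

The {\em Yamabe invariant} $Y(M)$ of a closed manifold is found by minimizing the normalized total scalar curvature in each conformal class, and then maximizing over conformal classes. When $Y(M)\leq 0$, it is the least upper bound of the scalar curvatures $s$ of unit-volume metrics with $s$ constant. LeBrun \cite{L99} proved that, for a compact complex surface of K\"ahler type, $Y(M)$ is positive if $\kod=-\infty$, zero if $\kod=0$ or $1$, and negative if $\kod=2$.

This leaves the problem of separating Kodaira dimensions $0$ and $1$ by means of scalar curvature. For minimal surfaces it suffices to ask whether $Y(M)$ is attained, but a single blow-up destroys this criterion. LeBrun therefore proposed to examine sequences of metrics. Conjecture 1 of \cite{L99} asserts that an algebraic surface with $\kod\geq0$ must have $\kod=0$ if it carries unit-volume constant-scalar-curvature metrics with $s\nearrow0$ and uniformly bounded diameter. It seems to be the last of the three conjectures of that paper to remain open. The second was proved in \cite{AL}, and the third follows from the recently announced proof \cite{GSS} of the global spherical shell conjecture.

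We will see that the distinction is indeed visible along such sequences, but that it must be read from the spectrum. Let $\lambda_1$ be the least positive eigenvalue of the Laplacian on functions, and let $\mu_1\leq\lambda_1$ be the least positive eigenvalue of the Hodge Laplacian on forms of all degrees. Our main result is the following.

\begin{main}\label{A}
Let $M$ be a compact complex surface of K\"ahler type with $\kod(M)\geq0$. Then $\kod(M)=0$ if and only if $M$ carries a sequence of unit-volume constant-scalar-curvature metrics $g_j$ with $s\to0$ such that
$$\inf_j\mu_1(\hat M,g_j)>0$$
for every finite cover $\hat M\to M$.
\end{main}

Together with \cite{L99}, this characterizes each of the four Kodaira dimensions in Riemannian terms, with no assumption of minimality. It rests on an eigenvalue estimate which needs only a symplectic structure. Write $\chi_h=(1-b_1+b_+)/2$; for a complex surface of K\"ahler type this is $\chi({\cal O})$. Symplectic Kodaira dimension is recalled in \S\ref{sw}.

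\begin{main}\label{B}
There is a universal constant $C$ with the following property. Let $M$ be a closed symplectic $4$-manifold of Kodaira dimension $1$ or $2$, and let $g$ be any Riemannian metric on $M$ with $s\geq-1$.
\begin{itemize}
\item[(a)] If $\kod(M)=2$, or $b_+\geq4$, or $\chi_h\geq2$, then $\lambda_1\leq C$.
\item[(b)] If $b_+=1$ and $b_1=0$, then $\mu_1\leq C$.
\end{itemize}
\end{main}

These cases include every simply connected $M$. The metric need not be related to the symplectic form, and nothing is assumed about its volume, diameter or Ricci curvature. The diameter, by contrast, carries no information.

\begin{main}\label{C}
Every closed oriented $4$-manifold with $Y(M)\leq0$ carries unit-volume constant-scalar-curvature metrics with $s\nearrow Y(M)$ and diameter tending to zero. In particular, every algebraic surface of Kodaira dimension $1$ is a counterexample to Conjecture 1 of \cite{L99}.
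\end{main}

Upper bounds for $\lambda_1$ of K\"ahler metrics, in terms of maps to projective space, go back to Bourguignon, Li and Yau \cite{BLY}. The closest precedent for general metrics is the theorem of B\"ar and Dahl \cite{BD} that a large $\hat A$-genus forces small eigenvalues of the conformal Laplacian on a spin manifold. Like them, we compare the dimension of a space of sections with the rank of a bundle; this idea goes back to P.~Li \cite{PLi} and Gallot. Counting harmonic spinors is not enough here, because a properly elliptic surface can have the same index as a K3 surface, an Enriques surface or a torus. We add two ingredients. The first is a gradient estimate for self-dual harmonic forms, obtained from the perturbed Seiberg--Witten equations of Taubes \cite{T} and LeBrun \cite{L97}. The second is to twist the Dirac operator by a metric-dependent power of the canonical bundle, equipped with a connection of nearly minimal self-dual curvature. Theorem \ref{C} uses a version of the ``drawstrings'' of Lee, Naber and Neumayer \cite{LNN}; see also \cite{LT,KX}.

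The results fall short of the simplest statement one could hope for. We do not know whether $\mu_1$ can be replaced by $\lambda_1$ in Theorem \ref{B}(b), or whether the covers in Theorem \ref{A} are needed. The sharp growth rate of the spectrum in Kodaira dimension $1$ also remains conjectural; see \S\ref{end}.

\section{Spectral Gaps}

This section collects the elementary spectral facts that we need. Manifolds are closed, connected and oriented, and $\Delta=d^*d$ on functions.

In dimension four, the Hodge decomposition and the star operator show that every positive eigenvalue of the Hodge Laplacian occurs on exact $1$-forms or on exact $2$-forms. Thus $\mu_1\geq c^{-2}$ if and only if, for $p=1,2$,
\begin{equation}\label{prim}
\mbox{every exact $p$-form $\beta$ has a primitive $\alpha$ with }\|\alpha\|_{2}\leq c\|\beta\|_{2}.
\end{equation}
In particular, uniformly equivalent metrics have comparable $\mu_1$; cf.\ \cite{Dod}.

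Theorem \ref{B} will be proved by contradiction, so consider a sequence $(M_j,g_j)$ with $\lambda_1\to\infty$. We suppress the index $j$ and pass to subsequences freely. Let $\Av$ denote the average over $M_j$. We say $F\to a$ {\em in mean} if $\Av|F-a|\to0$. Convergence {\em in measure} refers to the normalized volume.

\begin{defn}
A sequence of $W^{1,2}$ sections $u$ of bundles with metric connections is {\em steady} if $\Av(|u|^2+|\nabla u|^2)$ is bounded.
\end{defn}

\begin{lem}\label{steady}
Suppose that $\lambda_1\to\infty$, and let $u,v$ be steady sections of the same bundle.
\begin{itemize}
\item[(i)] $\langle u,v\rangle-\Av\langle u,v\rangle\to0$ in mean.
\item[(ii)] If $|F|\leq{\rm const}\,|u|^2$ and $F$ tends to a constant in measure, then it does so in mean.
\item[(iii)] Let $\Theta$ be a bundle map induced by a fixed equivariant map of model fibers which is positively homogeneous of degree one and smooth away from $0$. Then $\Theta(u)$ is steady.
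\end{itemize}
\end{lem}
\begin{proof}
By the Poincar\'e and Kato inequalities,
$$\Av\big(|u|-\Av|u|\big)^2\leq\lambda_1^{-1}\Av|\nabla u|^2\to0 .$$
Hence $|u|^2-\Av|u|^2\to0$ in mean, and (i) follows by polarization. It also follows that sets whose normalized volume tends to zero contribute $o(1)$ to $\Av|u|^2$, which gives (ii). Finally, $\Theta$ is fiberwise Lipschitz and commutes with parallel transport, so $|\nabla\Theta(u)|\leq{\rm const}\,|\nabla u|$.
\end{proof}

\section{Estimates from Seiberg--Witten Theory}\label{sw}

Let ${\cal H}^+$ be the space of self-dual harmonic $2$-forms of $(M,g)$. For a unitary connection $A$ on a line bundle $L$, set $f_A=-iF_A^+$. Then
\begin{equation}\label{period}
\int\langle f_A,\omega\rangle=-2\pi\,c_1(L)\cdot[\omega]\qquad\mbox{for all }\omega\in{\cal H}^+ .
\end{equation}
If $L$ is the determinant bundle of a spin$^c$ structure, a positive spinor $\Phi$ determines a self-dual form $\sigma(\Phi)$ with $|\sigma(\Phi)|=|\Phi|^2/\sqrt8$. The Weitzenb\"ock formula reads
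\begin{equation}\label{weitz}
\int|D_A\Phi|^2=\int\Big(|\nabla\Phi|^2+\frac s4|\Phi|^2+2\langle f_A,\sigma(\Phi)\rangle\Big).
\end{equation}
The Seiberg--Witten equations \cite{W} are $D_A\Phi=0$ and $f_A=\sigma(\Phi)$. When $s\geq-1$, the maximum principle gives $|\Phi|^2\leq1$ for any solution. Thus if the equations have a solution for a class $a=c_1(L)$, then
\begin{equation}\label{mono}
2\pi\,\big|a\cdot[\omega]\big|\leq\frac1{\sqrt8}\int|\omega|\qquad\mbox{for all }\omega\in{\cal H}^+;
\end{equation}
cf.\ \cite{L97}.

Now let $M$ be symplectic, with minimal model $(X,\varpi)$ and exceptional classes $E_i$. Let $K$ denote the canonical bundle of $X$, pulled back to $M$, and also its Chern class. The canonical class of $M$ is $c=K+\sum E_i$. One says \cite{TJL} that $M$ has Kodaira dimension $1$ or $2$ if $K\cdot[\varpi]>0$ and, respectively, $K^2=0$ or $K^2>0$. For K\"ahler surfaces this agrees with the holomorphic notion.

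\begin{lem}\label{Kbound}
If $M$ has Kodaira dimension $1$ or $2$ and $s\geq-1$, then \eqref{mono} holds for $a=K$ and for $a=c$.
\end{lem}
\begin{proof}
Given $\omega\neq0$, we may assume that $K\cdot[\omega]\geq0$. Choose the signs in $a=K+\sum\pm E_i$ so that each $\pm E_i\cdot[\omega]\geq0$. Then $a\cdot[\omega]$ is at least $|K\cdot[\omega]|$ and at least $|c\cdot[\omega]|$, so it suffices to find a solution for the class $a$. The reflections in the $E_i$ are induced by diffeomorphisms, and one of their products carries $c$ to $a$. If $b_+>1$, the existence of a solution is therefore Taubes' theorem \cite{T} that the invariant of $c$ is non-zero.

If $b_+=1$, call the component of the positive cone containing $[\varpi]$ the forward cone. It is preserved by the reflections. Taubes' theorem then provides a solution whenever $a$ pairs positively with the forward-pointing harmonic form; cf.\ \cite{L96,FM}. Since $K$ is a non-zero element of the closed forward cone, our $\omega$ is forward-pointing, and $a\cdot[\omega]\geq K\cdot[\omega]>0$.
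\end{proof}

Inequalities such as \eqref{mono} produce connections with pointwise bounds.

\begin{lem}\label{HB}
If $2\pi|c_1(L)\cdot[\omega]|\leq\delta\int|\omega|$ for all $\omega\in{\cal H}^+$, then for each $\eta>0$ there is a connection $A$ on $L$ with $|f_A|\leq\delta+\eta$ everywhere.
\end{lem}
\begin{proof}
By the Hahn--Banach theorem, the functional \eqref{period} on ${\cal H}^+\subset L^1$ is represented by a self-dual form with $L^\infty$ norm at most $\delta$. Mollify this form, and add a small harmonic form to restore its pairings with ${\cal H}^+$. The result is smooth and bounded by $\delta+\eta$. By Hodge theory, every smooth self-dual form with these pairings equals $f_A$ for some $A$.
\end{proof}

For a self-dual form $\omega$, write $n(\omega)=\omega/|\omega|^{1/2}$, with $n(0)=0$. The Bochner formula for harmonic $2$-forms involves the Weyl tensor. The next estimate does not.

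\begin{prop}\label{grad}
There is a universal constant $C_0$ such that, if $M$ has $b_+>1$ and a non-zero Seiberg--Witten invariant, and if $s\geq-1$, then every $\omega\in{\cal H}^+$ satisfies
$$\int|\nabla n(\omega)|^2\leq C_0\int|\omega| .$$
\end{prop}
\begin{proof}
Fix a spin$^c$ structure with non-zero invariant. For every $r>0$ there is a solution of
$$D_A\Phi=0,\qquad f_A=\sigma(\Phi)-r\omega .$$
We have $\langle f_A,\sigma(\Phi)\rangle=|f_A|^2+r\langle f_A,\omega\rangle$ and $|\Phi|^2\leq\sqrt8\,(|f_A|+r|\omega|)$. Combining \eqref{period}, \eqref{weitz} and \eqref{mono} therefore gives
$$\int\big(|\nabla\Phi|^2+2|f_A|^2\big)\leq\frac1{\sqrt2}\int|f_A|+\sqrt2\,r\int|\omega| .$$
Since $|f_A|/\sqrt2\leq|f_A|^2+1/8$, it follows that
$$\int\big(|\nabla\Phi|^2+|f_A|^2\big)\leq\sqrt2\,r\int|\omega|+\frac18\Vol(M).$$
As $r\to\infty$, we conclude that $\sigma(\Phi)/r-\omega=f_A/r$ tends to $0$ in $L^2$. The map $n$ is H\"older continuous of exponent $1/2$, so
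$$r^{-1/2}\,n(\sigma(\Phi))\to n(\omega)\quad\mbox{in }L^4 .$$
The map $\Phi\mapsto n(\sigma(\Phi))$ is of the type considered in Lemma \ref{steady}(iii), so $|\nabla n(\sigma(\Phi))|\leq C_1|\nabla\Phi|$ for a universal $C_1$. Lower semicontinuity of the Dirichlet integral now gives the claim, with $C_0=\sqrt2\,C_1^2$.
\end{proof}

This already settles the case of large $b_+$, in greater generality.

\begin{thm}\label{big}
There is a universal constant $C$ such that $\lambda_1\leq C$ for every metric with $s\geq-1$ on every $4$-manifold with $b_+\geq4$ and a non-zero Seiberg--Witten invariant.
\end{thm}
\begin{proof}
Otherwise there is a sequence of such manifolds and metrics with $\lambda_1\to\infty$. Choose a $4$-dimensional subspace $V\subset{\cal H}^+$, normed by $\Av|\omega|$. Its unit sphere has a $\frac14$-net $\omega_1,\ldots,\omega_N$ with $N\leq9^4$. By Proposition \ref{grad}, each $n(\omega_i)$ is steady, so $|\omega_i|\to1$ in mean. For large $j$ there is thus a point $x$ with $\frac34\leq|\omega_i(x)|\leq\frac54$ for all $i$.

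The operator norm $\Lambda$ of evaluation at $x$ satisfies $\Lambda\leq\frac54+\frac14\Lambda$, so $\Lambda\leq\frac53$. Every unit vector $\omega\in V$ then has $|\omega(x)|\geq\frac34-\frac5{12}>0$. Hence $V$ injects into the $3$-dimensional space $\Lambda^+_x$, which is absurd.
\end{proof}

\section{Twisting by the Canonical Bundle}\label{twist}

We now prove Theorem \ref{B}. By Theorem \ref{big}, we may assume that $b_+\leq3$. Suppose that there is a sequence of manifolds and metrics with $s\geq-1$, all in the same case of the theorem, for which the eigenvalue in question tends to infinity. In either case $\lambda_1\to\infty$.

Set
$$\delta=\max\Big\{2\pi\,|K\cdot[\omega]|\;:\;\omega\in{\cal H}^+,\ \int|\omega|=1\Big\}.$$
Since $K\neq0$ in real cohomology and $K^2\geq0$, the harmonic representative of $K$ is not anti-self-dual. Together with Lemma \ref{Kbound}, this gives $0<\delta\leq1/\sqrt8$. By Lemmas \ref{Kbound} and \ref{HB}, there are connections $A$ on the canonical bundle of $M$ and $B$ on $K$ with
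$$|f_A|\leq\tfrac12,\qquad|f_B|\leq(1+1/j)\,\delta .$$

Let $S_0$ be the positive spinor bundle of the spin$^c$ structure with determinant class $c$ given by the symplectic form. Let $S_m=S_0\otimes K^m$, with the connection induced by $A$ and $B$. Its determinant connection has $f=f_A+2mf_B$, and its Dirac operator $D_m$ has index
\begin{equation}\label{index}
\operatorname{ind}D_m=\chi_h+\tfrac12m(m+1)K^2 .
\end{equation}
If $|m|\delta$ remains bounded, \eqref{weitz} shows that any $\Phi\in\ker D_m$ with $\Av|\Phi|^2=1$ is steady.

\medskip
\noindent{\bf Kodaira dimension 2.} Here $0<K^2=8\chi_h+\tau(X)\leq8\chi_h+3$, so $\chi_h\geq0$. Hence $\ker D_2$ contains three spinors which are orthonormal for $\Av\langle\cdot,\cdot\rangle$. By Lemma \ref{steady}(i), their pointwise Gram matrix tends to the identity in mean. This is impossible in a bundle of rank two.

\medskip
From now on $K^2=0$, so every $D_m$ has index $\chi_h$. Since $2\delta<1$, we can choose an integer $k$ with
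$$T:=2k\delta\in[2,3].$$
This integer depends on the metric and may be very large. Choose $\omega\in{\cal H}^+$ with
$$\Av|\omega|=1,\qquad\Av\langle f_B,\omega\rangle=\delta ,$$
and let $e$ be a measurable unit self-dual form with $\omega=|\omega|e$. Clifford multiplication by $e$ splits each $S_m$ into two orthogonal line bundles. We label them so that, if $\Phi=\Phi^++\Phi^-$ is the corresponding decomposition, then
$$h(\Phi):=\sqrt8\,\langle e,\sigma(\Phi)\rangle=|\Phi^+|^2-|\Phi^-|^2 .$$
The point of the twisting is that it makes one of these two lines too expensive for a harmonic spinor.

\begin{lem}\label{sign}
Suppose that $|\omega|\to1$ in mean. Fix an integer $q$, and let $\Phi\in\ker D_{qk}$ satisfy $\Av|\Phi|^2=1$. Then $q\Av h(\Phi)\leq\frac12$ for all large $j$.
\end{lem}
\begin{proof}
Let $\beta=2kf_B$, so that $|\beta|\leq(1+1/j)T$. The function $(1+1/j)T-\langle\beta,e\rangle$ is non-negative and bounded, and its product with $|\omega|$ has average $T/j$. Since $|\omega|\to1$ in mean, it follows that $\langle\beta,e\rangle-T\to0$ in mean. The bound on $|\beta|$ then forces $\beta-Te\to0$ in measure. By Lemma \ref{steady}(ii),
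$$2q\Av\langle\beta,\sigma(\Phi)\rangle=\frac{qT}{\sqrt2}\Av h(\Phi)+o(1).$$
On the other hand, \eqref{weitz} and $|f_A|\leq\frac12$ bound the left-hand side above by $\frac14+\frac1{\sqrt8}$. This is strictly less than $\frac1{\sqrt2}$, and $T\geq2$, so the claim follows.
\end{proof}

\noindent{\bf The case $\chi_h\geq2$.} Here $b_+\geq3$, so Proposition \ref{grad} shows that $n(\omega)$ is steady. In particular, $|\omega|\to1$ in mean. Choose $\Phi_1,\Phi_2\in\ker D_k$ orthonormal for $\Av\langle\cdot,\cdot\rangle$. By Lemma \ref{steady}(i), their pointwise Gram matrix tends to the identity in mean.

For a fixed unit vector $z\in{\mathbb C}^2$, let $\Phi_z=z_1\Phi_1+z_2\Phi_2$. Then $n(\sigma(\Phi_z))$ is a steady section of $\Lambda^+$, so along a subsequence
$$\langle n(\omega),n(\sigma(\Phi_z))\rangle=8^{-1/4}\,|\omega|^{1/2}\,\frac{h(\Phi_z)}{|\Phi_z|}$$
tends to a constant in mean. Since $|\omega|$ and $|\Phi_z|$ tend to $1$ in measure, Lemma \ref{steady}(ii) shows that $h(\Phi_z)$ tends to a constant in mean.

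At each point $x$, the function $z\mapsto h(\Phi_z)(x)$ is a Hermitian form $H_x$. Using finitely many $z$, we see that $H_x$ tends in mean to a constant Hermitian form $H$. Wherever $\Phi_1,\Phi_2$ is nearly orthonormal, the eigenvalues of $H_x$ are close to $1$ and $-1$. Hence $H$ has eigenvalues $\pm1$, and there is a unit vector $z$ with $\Av h(\Phi_z)\to1$. This contradicts Lemma \ref{sign} with $q=1$, and proves part (a).

\medskip
\noindent{\bf The case $b_+=1$, $b_1=0$.} Now $\chi_h=1$, the space ${\cal H}^+$ is spanned by $\omega$, and $\mu_1\to\infty$. We first claim that every steady spinor $\Phi$ with $\Av|\Phi|^2\to1$ satisfies, along a subsequence,
\begin{equation}\label{pure}
h(\Phi)\to1\quad\mbox{or}\quad h(\Phi)\to-1\qquad\mbox{in mean.}
\end{equation}
Indeed, $\nu=8^{1/4}n(\sigma(\Phi))$ is a steady self-dual form with $|\nu|=|\Phi|$. If $t\omega$ is its harmonic part, then
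$$\Av|\nu-t\omega|^2\leq\mu_1^{-1}\Av|(d+d^*)\nu|^2\to0 .$$
Thus $|t||\omega|\to1$ in mean. Averaging gives $|t|\to1$, and so $|\omega|\to1$ in mean. Along a subsequence, $\langle e,\nu\rangle=h(\Phi)/|\Phi|$ therefore tends to $\pm1$ in measure, and \eqref{pure} follows.

Since $\chi_h=1$, there are harmonic spinors
$$\Phi\in\ker D_k,\qquad\Phi'\in\ker D_{3k},\qquad\Phi''\in\ker D_{-k},$$
each of mean square $1$. They are steady, so the argument just given shows that Lemma \ref{sign} applies. Combining it with \eqref{pure}, we find
$$h(\Phi)\to-1,\qquad h(\Phi')\to-1,\qquad h(\Phi'')\to1 .$$
The Hermitian pairing $\langle\Phi,\Phi'\rangle$ is a section of $K^{-2k}$. Its norm tends to $1$ in measure, because $\Phi$ and $\Phi'$ asymptotically lie in corresponding eigenlines of $e$. By Lemma \ref{steady}(iii),
$$\Psi=\frac{2\langle\Phi,\Phi'\rangle}{|\Phi|^2+|\Phi'|^2}\,\Phi$$
is a steady section of $S_k\otimes K^{-2k}=S_{-k}$, and this identification respects the connections. Moreover, $|\Psi|\to1$ and $h(\Psi)\to-1$ in measure.

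So $\Psi$ and $\Phi''$ are steady sections of the same bundle, and they asymptotically lie in opposite eigenlines of $e$. The steady spinor $\Xi=(\Psi+\Phi'')/\sqrt2$ then has $|\Xi|^2\to1$ and $h(\Xi)\to0$ in mean. This contradicts \eqref{pure}, and completes the proof of Theorem \ref{B}. \qed

For complex surfaces, the cases which Theorem \ref{B} omits disappear in a finite cover.

\begin{thm}\label{cover}
Every K\"ahler-type surface $M$ with $\kod(M)\geq1$ has a finite cover $\hat M$ on which every metric with $s\geq-1$ satisfies $\mu_1\leq C$, where $C$ is the constant of Theorem \ref{B}.
\end{thm}
\begin{proof}
Finite covers of $M$ are of K\"ahler type and have the same Kodaira dimension, and $\chi_h(M)\geq0$. If $\kod(M)=2$ or $\chi_h\geq2$, or if $\chi_h=1$ and $b_1=0$, then Theorem \ref{B} applies to $M$ itself. If $\chi_h=1$ and $b_1>0$, a double cover has $\chi_h=2$.

There remains the case $\kod(M)=1$, $\chi_h=0$. The minimal model is then an elliptic fibration over a curve of genus $\gamma$, with multiple fibers of multiplicities $m_i$, and the canonical bundle formula \cite{BPV} gives $2\gamma-2+\sum(1-1/m_i)>0$. Hence $\pi_1(M)$ surjects onto the fundamental group of a hyperbolic $2$-orbifold. This group has a finite-index surface subgroup of genus at least $3$. The corresponding cover of $M$ has $b_1\geq6$ and $\chi_h=0$, so it has $b_+\geq5$.
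\end{proof}

\section{Surfaces of Kodaira Dimension Zero}

LeBrun \cite{L99} observed that a blown-up K3 surface carries constant-scalar-curvature metrics which degenerate to a Ricci-flat metric on the minimal model. We now check that such metrics retain a spectral gap. For much finer information about the spectrum of such connected sums, see Ann\'e and Takahashi \cite{AT}.

\begin{prop}\label{zero}
Every K\"ahler-type surface $M$ with $\kod(M)=0$ carries a sequence of metrics as in Theorem \ref{A}.
\end{prop}
\begin{proof}
The minimal model $X$ has a Ricci-flat metric $g_0$ by Yau's theorem \cite{Y}. Up to diffeomorphism, $M$ is obtained by blowing up finitely many distinct points of $X$.

In normal coordinates at each of these points, write $g_0=g_{\rm euc}+\kappa$, where $\kappa=O(r^2)$. Replace $\kappa$ by $\chi(r)\kappa$, where $\chi=0$ for $r\leq\rho^2$, $\chi=1$ for $r\geq\rho$, and $r|\chi'|+r^2|\chi''|=O(1/|\log\rho|)$. Since $g_0$ is scalar-flat, the linearized scalar curvature of $\kappa$ is $O(r^2)$. The new metric therefore has $|s|=O(1/|\log\rho|)$.

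Next, replace each flat ball $r\leq\rho^2$ by the Burns metric \cite{L88}
$$\frac{dr^2}{1-a^2/r^2}+r^2\Big(\sigma_1^2+\sigma_2^2+\big(1-a^2/r^2\big)\sigma_3^2\Big),\qquad r\geq a,$$
cut off to the Euclidean metric on $\rho^2/2\leq r\leq\rho^2$. The Burns metric is scalar-flat, and for fixed $\rho$ the error from the cut-off tends to zero with $a$. Letting $\rho\to0$, with $a$ small enough in terms of $\rho$, we obtain metrics $g'_j$ on $M$ with $\sup|s|\to0$. They are uniformly equivalent to $g_0$ outside the regions $r\leq2a$. Each region $V=\{r\leq8a\}$ is a fixed compact manifold with boundary, scaled by $a$.

We verify \eqref{prim} with a constant independent of $j$. Let $\beta$ be an exact $p$-form on $M$, with $p=1$ or $2$. By Hodge theory and scaling, $\beta|_V$ has a primitive $\alpha_V$ with $\|\alpha_V\|_2\leq{\rm const}\,a\|\beta\|_{L^2(V)}$. Let $\zeta_V$ be supported in $V$, equal to $1$ for $r\leq6a$, and satisfy $|d\zeta_V|\leq{\rm const}/a$. Then
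$$\beta'=\beta-\sum_Vd(\zeta_V\alpha_V)$$
vanishes for $r\leq6a$, and $\|\beta'\|_2\leq{\rm const}\,\|\beta\|_2$. We may view $\beta'$ as a closed form on $X$. It is exact there, because $H^p(X)$ injects into the cohomology of the complement of the balls. So it has a primitive $\alpha'$ on $X$ with $\|\alpha'\|_2\leq{\rm const}\,\|\beta'\|_2$.

If $p=1$, then $\alpha'$ is constant on each ball $r\leq6a$, and so defines a function on $M$ of comparable norm. If $p=2$, then on each such ball $\alpha'=du$, where $\|u\|_2\leq{\rm const}\,a\|\alpha'\|_2$, the norms being taken over the ball. Subtracting the differential of a cut-off of $u$ makes $\alpha'$ vanish for $r\leq3a$, at the cost of a bounded factor in its norm. In both cases, $\alpha'+\sum\zeta_V\alpha_V$ is the required primitive on $M$.

A finite cover of $M$ arises by the same construction from a finite cover of $X$, so the same argument applies to it. Thus $\mu_1(\hat M,g'_j)$ is bounded away from zero for each $\hat M$.

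It remains to make the scalar curvature constant. For $p=1$, we may use the $L^4$ Sobolev inequalities on $V$ and on $X$ in the argument above, the one on $V$ being scale invariant. This gives a uniform inequality $\|u-\Av u\|_4\leq{\rm const}\,\|du\|_2$ for the metrics $g'_j$. Let $g_j=u^2g'_j$ be a unit-volume Yamabe minimizer, so that
$$6\Delta u+su=Y_ju^3,\qquad\|u\|_4=1 .$$
Here $Y_j\leq Y(M)=0$ by \cite{L99}, and $Y_j\geq-\|s\|_2\to0$. Since $6\Delta u\leq|s|u$, Moser iteration bounds $u$ uniformly from above. Then $\sup|\Delta u|\to0$, and a second application of Moser iteration gives $\sup|u-\Av u|\to0$. Thus $g_j$ is uniformly equivalent to $g'_j$, and has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.} One direction is Proposition \ref{zero}. Conversely, suppose that $\kod(M)\geq1$, and let $g_j$ be metrics with $s\geq-\varepsilon_j$, where $0<\varepsilon_j\to0$. Applying Theorem \ref{cover} to the lifts of $\varepsilon_jg_j$ gives $\mu_1(\hat M,g_j)\leq C\varepsilon_j\to0$. \qed

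\section{Shrinking the Diameter}

To prove Theorem \ref{C}, we shorten a curve which passes close to every point. The next lemma is a drawstring construction in the spirit of \cite{LNN,LT,KX}. We include a proof because it is brief.

\begin{lem}\label{draw}
Let $\gamma$ be an embedded circle in an oriented Riemannian $4$-manifold $(M,g)$, and let $\varepsilon,\eta>0$. For all small $\rho$ there is a metric $g'$ such that
\begin{itemize}
\item $g'=g$ outside the $2\rho$-neighborhood of $\gamma$;
\item $g'$ and $g$ are uniformly equivalent, independently of $\rho$;
\item $s_{g'}\geq s_g-\eta$; and
\item the $g'$-length of $\gamma$ is less than $\varepsilon$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\ell$ be the length of $\gamma$, and use Fermi coordinates $(x,y)\in({\mathbb R}/\ell{\mathbb Z})\times{\mathbb R}^3$, with $r=|y|$. Then $g=dx^2+|dy|^2+\kappa$, where $\kappa=O(r)$ has bounded derivatives. For a positive function $w(y)$, the metric $g_w=w^{-2}dx^2+w^2|dy|^2$ has scalar curvature $2w^{-3}\Delta w$, where $\Delta=-\sum\partial^2/\partial y_i^2$.

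Fix $N\geq\ell/\varepsilon$, and a cut-off function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<a<\rho$, set
$$R=\sqrt{r^2+a^2},\qquad v=N(a/R)^{1/2},\qquad w=1+\chi(r/\rho)\,v,\qquad g'=g_w+\kappa .$$
All constants below may depend on $N$, $g$ and $\gamma$, but not on $\rho$ or $a$. Since $1\leq w\leq1+N$, the tensor $g'$ is a metric uniformly equivalent to $g$ when $\rho$ is small. It gives $\gamma$ length $\ell/(1+N)<\varepsilon$.

For $r\leq\rho$ we have
$$\Delta w=\frac v{2R^2}\Big(3-\frac{5r^2}{2R^2}\Big)\geq\frac v{4R^2},\qquad|\partial w|=O(v/R),\qquad|\partial^2w|=O(v/R^2).$$
Now expand the coordinate formula for $s_{g'}$. The terms in which only $g_w$ is differentiated differ from $s_{g_w}$ by $O(rv/R^2)$. The terms in which only $\kappa$ is differentiated differ from $s_g$ by $O(v)$. The cross terms are $O(v/R)$. Hence
$$s_{g'}\geq s_g+\Big(\frac1{2(1+N)^3}-O(R)\Big)\frac v{R^2},$$
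and this is at least $s_g$ when $\rho$ is small. On $\rho\leq r\leq2\rho$, we have $w\to1$ in $C^2$ as $a\to0$. It therefore suffices to take $a$ small in terms of $\rho$ and $\eta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}.} Yamabe constants depend continuously on the metric, and every closed $4$-manifold has conformal classes where they are negative. There are thus unit-volume metrics $g$ of constant scalar curvature $-b<0$ with $-b$ arbitrarily close to $Y(M)$. Fix one of them, and let $\varepsilon>0$ and $0<\eta<b/4$.

Choose an embedded circle $\gamma$ passing within distance $\varepsilon$ of every point, and apply Lemma \ref{draw}. For small $\rho$, each point is within $g'$-distance $\varepsilon+O(\rho)$ of $\gamma$, so $g'$ has diameter at most $4\varepsilon$. Also $\Vol(M,g')\to1$ as $\rho\to0$.

Let $Y'$ be the Yamabe constant of $[g']$. Since $s_{g'}\geq-b-\eta$, we have $Y'\geq-b-\eta-o(1)$. For an upper bound, use a test function which vanishes for $r\leq2\rho$, equals $1$ for $r\geq4\rho$, and has gradient $O(1/\rho)$. Its Dirichlet integral is $O(\rho)$, and $g'=g$ on its support. Hence $Y'\leq-b+o(1)$.

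Finally, let $u^2g'$ be the unit-volume Yamabe minimizer, so that $6\Delta u+s_{g'}u=Y'u^3$. At a maximum point of $u$, this gives
$$u^2\leq(b+\eta)/|Y'|\leq2$$
for small $\rho$. Thus $u^2g'$ has diameter at most $4\sqrt2\,\varepsilon$, and its scalar curvature $Y'\leq Y(M)$ is as close to $-b$ as we please. A diagonal sequence has the desired properties. \qed

\section{Concluding Remarks}\label{end}

For surfaces of general type, the connections of \S\ref{twist} control much more than the first eigenvalue. Let $Z_g(t)=\operatorname{Tr}e^{-t\Delta}$ be the heat trace on functions.

\begin{prop}\label{heat}
Let $M$ be a closed symplectic $4$-manifold of Kodaira dimension $1$ or $2$, with minimal model $X$. Then every metric with $s\geq-1$ satisfies
$$Z_g(t)\geq\frac19\Big(\chi_h+\frac{c_1^2(X)}{2t^2}\Big)\qquad\mbox{for }0<t\leq1 .$$
\end{prop}
\begin{proof}
By Lemmas \ref{Kbound} and \ref{HB}, we may choose $A$ and $B$ with $|f_A|$ and $|f_B|$ at most $1/\sqrt8+\eta$. Let $m=\lceil1/t\rceil$. By \eqref{weitz},
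$$D_m^*D_m\geq\nabla^*\nabla-\frac{m+1}2-O(\eta).$$
The heat trace of $\nabla^*\nabla$ on a bundle of rank two is at most $2Z_g(t)$, by \cite{HSU}. Letting $\eta\to0$, we obtain
$$\operatorname{ind}D_m\leq2e^{t(m+1)/2}Z_g(t)\leq2e^{3/2}Z_g(t)\leq9Z_g(t).$$
The result now follows from \eqref{index}.
\end{proof}

Since $t^2Z_g(t)\to\Vol(M,g)/16\pi^2$ as $t\to0$, the negativity of $Y(M)$ in Kodaira dimension $2$ is the small-scale limit of this inequality. Proposition \ref{heat} says that such a manifold looks four-dimensional to the heat equation at every scale up to the one set by the scalar curvature. In Kodaira dimension $0$, the metrics of Proposition \ref{zero} can be rescaled so that $s\geq-1$ and the spectral gap is arbitrarily large. The collapsing metrics of \cite{L99} suggest that Kodaira dimension $1$ lies exactly halfway between these cases.

\begin{conj}
Let $M$ be a K\"ahler-type surface of Kodaira dimension $1$. Then there is a constant $c>0$ such that $Z_g(t)\geq c/t$ for all $0<t\leq1$ and all metrics with $s\geq-1$.
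\end{conj}

This would identify the Kodaira dimension with half the spectral dimension forced by a lower bound on scalar curvature. Our methods do not reach it, because the index \eqref{index} does not grow with $m$ when $K^2=0$. A first step would be to settle the following.

\begin{conj}
The bound $\lambda_1\leq C$ of Theorem \ref{B} holds on every closed symplectic $4$-manifold of positive Kodaira dimension.
\end{conj}

Among simply connected complex surfaces, only the Dolgachev surfaces and their blow-ups remain in doubt.

\end{document}
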